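# Capacity Region of the Cooperative Multiple Access Channel with Noncausal and Strictly Causal States and Output Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a state-dependent multiaccess channel with two encoders. Encoder 1 knows the states noncausally and holds a common and an individual message. Encoder 2 knows the states strictly causally and holds only the common message. Zaidi, Piantanida and Shamai found the capacity region without feedback. We let the encoders also observe functions of the past outputs, and give a single-letter region that is always achievable. It is the capacity region whenever the fed-back part of the output is determined by the inputs and the state, however noisy the remaining part is. Constant feedback recovers the earlier theorem. The region is also optimal under complete noisy feedback if the output reveals the input of Encoder 2, and for the Gaussian channel, where we obtain a closed form and feedback strictly enlarges the region. We then show that the formula cannot hold for all channels. Feedback to Encoder 1 alone, previously asserted to be useless, can multiply the capacity by an arbitrarily large factor. For every channel, the sum capacity lies between our formula and the midpoint between that formula and $\log|\mathcal Y|$, and this bound is asymptotically sharp.

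## I. Introduction

A transmitter that knows the channel states in advance can code against them by Gel'fand–Pinsker binning [2]. With one user and memoryless states, it gains nothing from also seeing the past outputs [3]. With several users, both past outputs and past states can be valuable. Strictly causal states can enlarge the capacity region of a multiple access channel (MAC), because the encoders can describe them to the decoder [4], [5]. For independent messages, Li, Simeone and Yener [5] also observed that such states at one encoder can combine usefully with feedback at the other. Wu, Vishwanath and Arapostathis [6] treated feedback when both encoders know the states noncausally. Recently, feedback was shown to help a single encoder with one step of state lookahead [7].

When only one encoder knows the states noncausally, the basic exact results assume that this encoder also holds all messages. Somekh-Baruch, Shamai and Verdú [8] solved the case of an uninformed second encoder. Zaidi, Piantanida and Shamai [1] solved the case in which the second encoder learns the states strictly causally. In both models the second input is independent of the current state.

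Feedback removes this restriction, since the informed encoder can then signal future states to its partner. The cost of such signaling was identified by Gossner, Hernández and Neyman [9] and extended to noisy observations in [10]. The idea appears in the relay bounds of [11]. It also appears in the semideterministic relay and cribbing theorems of Gattegno, Permuter, Shamai and Özgür [12], which are the closest results to ours after [1]. In [12] the decoder knows the states, so neither Gel'fand–Pinsker binning nor a state description for the decoder is needed.

### A. Studied Model

We add feedback to the model of [1]. Encoder 2 observes a function $Z$ of each past output, and Encoder 1 observes a possibly different function $Z'$. The decoder does not know the states. Constant $Z$ and $Z'$ give the model of [1].

### B. Main Contributions

Theorem 1 extends the capacity theorem of [1] to every channel whose fed-back components are noiseless. It also covers complete noisy feedback when the output reveals the second input. One coding scheme serves all cases. It combines the signaling of future states with the description of past states, and we analyze it by the Poisson matching method of Li and Anantharam [13].

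One would like the same formula for every channel and every feedback. We disprove this. The counterexample also refutes the assertion, made without proof in [1, Sec. III-A], that feedback to Encoder 1 leaves the capacity region unchanged. Theorem 2 gives a sharp bound on how far the formula can be from the sum capacity. We do not determine the exact region for general channels with noisy feedback.

Theorem 3 gives the Gaussian capacity region with feedback, extending [1, Theorem 4].

### C. Outline and Notation

Section II defines the model, Section III treats finite alphabets, and Section IV treats the Gaussian channel. Section V concludes. Logarithms are to base 2, rates are nonnegative, and boldface denotes a block of $n$ symbols. An index of rate $r$ takes $\lceil2^{nr}\rceil$ values. References to statements in [1] follow its arXiv version.

## II. System Model and Definitions

The states $S_i$ are i.i.d. with a law $Q_S$ of full support, and the channel $W_{Y|X_1,X_2,S}$ is memoryless. The messages $W_c,W_1$ are uniform, independent of each other and of the states, and have rates $R_c,R_1$. We write $M=(W_c,W_1)$. Fix maps $z,z'$ on $\mathcal Y$ and put $Z_i=z(Y_i)$ and $Z_i'=z'(Y_i)$.

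**Definition 1.** A code of length $n$ consists of encoding maps
$$X_{1i}=\phi_{1,i}(W_c,W_1,S^n,Z'^{\,i-1}),\qquad X_{2i}=\phi_{2,i}(W_c,S^{i-1},Z^{i-1}),$$
and a decoder that estimates $M$ from $Y^n$. The capacity region is the closure of the set of pairs $(R_c,R_1)$ attainable with vanishing average error probability.

We call $Z$ *noiseless* if $z$ is constant on the support of $W(\cdot|x_1,x_2,s)$ for every $(x_1,x_2,s)$, and likewise for $Z'$. We say that *$Y$ reveals $X_2$* if some function of $y$ equals $x_2$ whenever $W(y|x_1,x_2,s)>0$.

## III. Discrete Memoryless Case

All alphabets in this section are finite, and $\nu=|\mathcal S||\mathcal X_1||\mathcal X_2|$.

### A. Capacity Region

By [1, Theorem 1], the capacity region without feedback is the set $\mathcal C$ of pairs satisfying
$$R_1\le I(U;Y|V,X_2)-I(U;S|V,X_2),\qquad R_c+R_1\le I(U,V,X_2;Y)-I(U,V,X_2;S) \tag{1}$$
for some law $Q_SP_{U,V,X_1,X_2|S}W$ under which $X_2$ is independent of $S$.

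Consider now the laws $Q_SP_{T,U,V,X_1,X_2|S}W$, with finite auxiliary variables, for which
$$D:=I(T;Z|X_2,S)-I(X_2;S)\ge0. \tag{2}$$
Let $\mathcal R_z$ be the set of pairs that satisfy, for some such law,
$$\begin{aligned}R_1&\le D+I(U;Y|V,T,X_2)-I(U;S|V,T,X_2),\\ R_c+R_1&\le I(U,V,T,X_2;Y)-I(U,V,T,X_2;S).\end{aligned}\tag{3}$$
Let $\mathcal R_z'$ be the set of pairs that satisfy, for some law $Q_SP_{K,X_1,X_2|S}W$,
$$R_1\le I(X_1;Z|X_2,S)-I(X_2;S),\qquad R_c+R_1\le I(K,X_2;Y)-I(K,X_2;S). \tag{4}$$

**Proposition 1.**

1. $\mathcal R'_z\subseteq\mathcal R_z$.
2. If the law of $Z$ given $(x_1,x_2,s)$ never depends on $x_1$, then $\mathcal R_z=\mathcal C$.
3. In (4) one may take $|\mathcal K|\le\nu$. If $Z$ is noiseless and $T=Z$, one may take $|\mathcal V|\le\nu+1$ and $|\mathcal U|\le\nu$ in (3). These reductions preserve $P_{S,X_1,X_2}$ and decrease no bound.

**Proof:** See Appendix A.

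**Theorem 1.** For every channel and all $z,z'$, the region $\mathcal R_z$ is achievable. It is the capacity region in each of the following cases.

(a) $Z$ and $Z'$ are noiseless. One may then take $T=Z$, so the capacity region consists of the pairs satisfying
$$\begin{aligned}R_1&\le H(Z|X_2,S)-I(X_2;S)+I(U;Y|V,Z,X_2)-I(U;S|V,Z,X_2),\\ R_c+R_1&\le I(U,V,Z,X_2;Y)-I(U,V,Z,X_2;S)\end{aligned}\tag{5}$$
for some law $Q_SP_{U,V,X_1,X_2|S}W$ with $I(X_2;S)\le H(Z|X_2,S)$.

(b) $Y$ reveals $X_2$, $Z=Y$, and $Z'$ is arbitrary. The capacity region is then $\mathcal R'_z$.

(c) $Y$ reveals $X_2$, $Z$ is constant, and $Z'$ is arbitrary. The capacity region is then $\mathcal C$.

**Proof:** The coding scheme follows below. Its error analysis and the converse are in Appendix C.

**Remark 1.** For constant $Z$, the constraint in (a) says that $X_2$ is independent of $S$, and (5) becomes (1). Case (a) also includes every deterministic channel with complete feedback.

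The scheme uses a finite form of the Poisson matching lemma [13]. Attach independent unit exponentials $\xi_\omega$ to the points of a finite set. For a pmf $f$ on this set, *rank by $f$* means order the points by increasing $\xi_\omega/f(\omega)$. To *select by $f$* is to take the first point.

**Lemma 1.** The point $\omega^*$ selected by $f$ has law $f$. Let $g$ be a pmf that may depend on $\omega^*$. Given $\omega^*$, the probability that $\omega^*$ is not among the first $\Lambda$ points ranked by $g$ is at most $f(\omega^*)/(\Lambda g(\omega^*))$.

**Proof:** The minimum $\theta=\xi_{\omega^*}/f(\omega^*)$ is a unit exponential independent of $\omega^*$, and $\omega^*\sim f$. Given $(\omega^*,\theta)$, each other $\xi_\omega$ is distributed as $\theta f(\omega)$ plus a unit exponential. So $\omega$ precedes $\omega^*$ under $g$ with probability at most $g(\omega)\theta f(\omega^*)/g(\omega^*)$. Sum over $\omega$, average over $\theta$, and apply Markov's inequality. ∎

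**Proof of Achievability:** By Proposition 1(2) and [1, Theorem 1], we may assume that the law of $Z$ depends on $x_1$ for some $(x_2^\circ,s^\circ)$. This has two consequences.

First, Encoder 1 can send at a positive rate to anyone who sees $Z$, while Encoder 2 holds its input at $x_2^\circ$. Indeed, two suitable maps $\mathcal S\to\mathcal X_1$ that differ only at $s^\circ$ induce different laws of $Z$. They are the inputs of a memoryless channel of positive capacity. We call a code for this channel with vanishing maximal error an *auxiliary code*.

Second, we may assume $D>0$. The law with $X_2=x_2^\circ$, with $T=X_1$ uniform and independent of $S$, and with $U,V$ constant has $D>0$. Mix a small amount of it into the given law, using a switch that is independent of $S$ and included in $T$. Then $D$ and both bounds in (3) are at least the corresponding averages.

Put $(F_1,F_2,F_3,F_4)=(X_2,T,V,U)$ and
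$$a_h=I(F_h;Y|F^{h-1})-I(F_h;S|F^{h-1})=H(F_h|F^{h-1},S)-H(F_h|F^{h-1},Y).$$
The bounds in (3) are $D+a_4$ and $a_1+a_2+a_3+a_4$. If $a_4\le0$, make $U$ constant, which decreases neither bound, and omit layer 4 below.

It suffices to achieve pairs with $R_c+R_1<\sum_ha_h$ and $R_1=r_0+r'$, where $r_0<D$ and $r'<a_4$. If layer 4 is omitted, take $r'=0$. Choose $r_L$ and $r_J$ with
$$I(X_2;S)<r_L<I(T;Z|X_2,S)-r_0,\qquad r_J>|a_2|+|a_3|. \tag{6}$$

**Codebook Generation:** There are $B$ blocks of length $n$. Block $b$ carries a common message $w_{c,b}$ and individual messages $w_{0,b},w'_b$, of rates $R_c,r_0,r'$. Encoding produces an index $\ell_b$ of rate $r_L$, which describes the states of block $b$ to Encoder 2 in advance. It also produces an index $j_b$ of rate $r_J$, which later helps the decoder. Set
$$c_b=(w_{c,b},w_{0,b-1},j_{b-2}),\qquad d_b=(w_{0,b},\ell_{b+1}),$$
with $w_{0,0}=j_{-1}=j_0=\ell_{B+1}=1$. Each block has four layers. Every layer of every block has its own independent array of exponentials, indexed by the points in the table.

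| Layer $h$ | Point $\omega_h$ | New indices under $f_h$ | New indices under $g_h$ |
|---|---|---|---|
| 1 | $(c,\ell,\mathbf x_2)$ | $c=c_b$, $\ell$ uniform | $c,\ell$ uniform |
| 2 | $(\omega_1,d,\mathbf t)$ | $d=d_b$ | $d=d_b$ |
| 3 | $(\omega_2,j,\mathbf v)$ | $j$ uniform | $j=j_b$ |
| 4 | $(\omega_3,w',\mathbf u)$ | $w'=w'_b$ | $w'$ uniform |

**Encoding:** In layer $h$ of block $b$, Encoder 1 selects by the following pmf $f_h$. The point $\omega_{h-1}$ is fixed to the one already selected, and the new indices are as in the table. Independently of them, the new sequence has law $P^n_{F_h|F^{h-1},S}$, given the earlier sequences and the states $\mathbf s[b]$. The selected values of $\ell$ and $j$ define $\ell_b$ and $j_b$.

Encoder 1 first runs layer 1 of block 1. Then, for $b=1,\dots,B$, it runs layer 1 of block $b+1$ (if $b<B$), followed by layers 2, 3 and 4 of block $b$. In this order every index is available when needed. In block $b$ it transmits a sequence drawn from $P^n_{X_1|F^4,S}$. Auxiliary codes convey $\ell_1$ to Encoder 2 before block 1, and $(w_{0,B},j_{B-1},j_B)$ to the decoder after block $B$. Encoder 1 ignores its feedback.

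Encoder 2 enters block $b$ knowing $c_b$ and $\ell_b$, and proceeds as follows.

1. It selects in layer 1 by the pmf that fixes $(c_b,\ell_b)$ and gives $\mathbf x_2$ the law $P^n_{X_2}$. It transmits the resulting $\mathbf x_2$.
2. After the block, it selects in layer 2 by the pmf that fixes $\omega_1$, makes $d$ uniform, and gives $\mathbf t$ the law $P^n_{T|X_2,S,Z}$. This yields $d_b$ and $\mathbf t$.
3. It repeats Encoder 1's selection in layer 3 and obtains $j_b$.

**Decoding:** The decoder works backward. On reaching block $b$, it knows $d_b$ and $j_b$ from the later blocks and the auxiliary code. It builds one list per layer, ranking by the following pmf $g_h$. The point $\omega_{h-1}$ is uniform on the preceding list, and the new indices are as in the table. The new sequence has law $P^n_{F_h|F^{h-1},Y}$, given the sequences in $\omega_{h-1}$ and $\mathbf y[b]$. The decoder keeps the first $\lceil2^{n\lambda_h}\rceil$ points, with $\lambda_h$ specified in Appendix C. The last list has a single point, from which it reads $c_b$, $\ell_b$ and $w'_b$. ∎

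### B. Examples

**Example 1 (noiseless feedback helps).** Let $S$ be a uniform bit, let the inputs be binary, and let $Y=(X_1,Y_2)$ with $Y_2=X_2S$. By (13) below, the sum rate is at most $H(Y)-I(S;X_2,Y)$. Without feedback $X_2$ is independent of $S$, so this is at most $1+I(X_2;Y_2)\le1+\log\frac54<1.33$.

With $Z=Y$, take $X_2=SB'$, where $S,B',X_1$ are independent uniform bits, and take $U,V$ constant. Then $I(X_2;S)<1=H(Z|X_2,S)$, and (5) gives the sum rate $H(Y|S)=3/2$.

**Example 2 (noisy feedback beats the formula).** Fix integers $q,k\ge2$, and let addition be modulo $q$. The state $S=(S(0),\dots,S(k))$ is uniform on $\mathbb Z_q^{k+1}$. The inputs are $X_1=(X_a,X_b)\in\mathbb Z_q\times\{1,\dots,k\}$ and $X_2=(X_2(1),\dots,X_2(k))\in\mathbb Z_q^k$. The channel draws a fresh uniform $E\in\{1,\dots,k\}$ and outputs
$$Y=(E,Y_a,Y_b),\qquad Y_a=X_a+S(E),\qquad Y_b=X_2(X_b)+S(0).$$

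**Proposition 2.** For this channel, every law $Q_SP_{K,X_1,X_2|S}W$ satisfies
$$I(K,X_2;Y)-I(K,X_2;S)\le\tfrac1k\log q+\log k. \tag{7}$$
Nevertheless, if $E$ is fed back to either encoder, every pair with $R_c+R_1<\log q$ is achievable with zero error.

**Proof:** Absorb $X_2$ into $K$. Put $L=\log q$ and $\eta=\sum_{e=1}^kH(X_a+S(e)|K,Y_b)$. Since $E$ is independent of $(K,X_1,X_2,S)$,
$$I(K;Y)\le2L-H(Y_b|K)-\eta/k.$$
Given $(K,Y_b)$, the symbol $S(0)$ takes at most $k$ values. The vector $(S(1),\dots,S(k))$ is determined by $X_a$ and the sums $X_a+S(e)$. Hence
$$H(S|K)\le H(Y_b|K)+\log k+\min\{kL,\,L+\eta\}.$$
The minimum is at most $(1-\frac1k)kL+\frac1k(L+\eta)$. Adding the two displays and subtracting $H(S)=(k+1)L$ gives (7).

For the second claim, let $w_1,\dots,w_{n-1}\in\mathbb Z_q$ represent both messages. If Encoder 1 sees $E$, use
$$X_{a,i}=w_i+S_{i+1}(0),\qquad X_{b,i+1}=E_i,\qquad X_{2,i+1}=(S_i(1),\dots,S_i(k)).$$
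If instead Encoder 2 sees $E$, it puts $S_i(E_i)$ in every coordinate of $X_{2,i+1}$. In both cases $Y_{a,i}-Y_{b,i+1}=w_i$. ∎

The bound (7) applies to the sum rates of $\mathcal C$ and of every $\mathcal R_z$. Already for $k=2$ and $q=5$, feedback to Encoder 1 therefore enlarges $\mathcal C$. For $k=\lceil\log q\rceil$, it raises the sum capacity from at most $1+\log\lceil\log q\rceil$ to at least $\log q$.

**Remark 2.** In Example 2 the decoder never recovers $X_2$, and the states cancel algebraically. This is in the spirit of the structured codes of Körner and Marton [14] and Philosof and Zamir [15]. The component $Y_a$ is a version of the problem of coding against one of several known interferences [16].

### C. Common-message Capacity

Let $C$ be the common-message capacity with feedback $(z,z')$. It equals the sum capacity, since part of a common message can be sent as an individual message. Define
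$$C_z^*=\max\big\{I(K,X_2;Y)-I(K,X_2;S):\ I(X_2;S)\le I(X_1;Z|X_2,S)\big\}.$$
This is the largest sum rate in $\mathcal R_z$, by Proposition 1(1) and the inequality $I(T;Z|X_2,S)\le I(X_1;Z|X_2,S)$. For constant $z$ it is the sum capacity without feedback.

**Theorem 2.** For every channel and all $z,z'$,
$$C_z^*\le C\le\tfrac12\big(C_z^*+\log|\mathcal Y|\big). \tag{8}$$
If $Y$ reveals $X_2$, then $C=C_z^*$ for all $z,z'$.

The upper bound is asymptotically sharp. For each $\gamma\in[0,1)$ there is a sequence of channels along which
$$C_z^*/\log|\mathcal Y|\to\gamma,\qquad C/\log|\mathcal Y|\to(1+\gamma)/2.$$
This holds with complete feedback to Encoder 1 alone, to Encoder 2 alone, or to both.

**Proof:** See Appendix D.

Thus feedback to Encoder 1 closes at most half of the gap between the sum capacity of [1] and $\log|\mathcal Y|$, and the constant $1/2$ cannot be lowered.

## IV. Memoryless Gaussian Case

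### A. Channel Model

Let $Y_i=X_{1i}+X_{2i}+S_i+G_i$, where $S_i\sim\mathcal N(0,Q)$ and $G_i\sim\mathcal N(0,N)$ are independent i.i.d. sequences. The inputs obey $\sum_iX_{1i}^2\le nP_1$ and $\sum_iX_{2i}^2\le nP_2$. All four parameters are positive. We take $Z=Y$, and $Z'$ is arbitrary.

### B. Capacity Region

For $\rho\in[0,1)$ and $\alpha\ge0\ge\beta$ with $\alpha^2+\beta^2\le1$, put
$$P'=P_1(1-\alpha^2-\beta^2),\qquad \mu=\beta\sqrt{P_1}+\sqrt{(1-\rho^2)Q},\qquad \Gamma=\tfrac12\log\big[(1-\rho^2)(1+P'/N)\big].$$

**Theorem 3.** The capacity region consists of the pairs that satisfy, for some such $(\rho,\alpha,\beta)$,
$$R_1\le\Gamma,\qquad R_c+R_1\le\Gamma+\tfrac12\log\Big(1+\frac{(\sqrt{P_2}+\alpha\sqrt{P_1}+\rho\sqrt Q)^2}{P'+\mu^2+N}\Big). \tag{9}$$
For every $R_1<\frac12\log(1+P_1/N)$, the largest achievable $R_c$ is strictly greater than without feedback.

**Proof:** See Appendix E.

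**Remark 3.** The region without feedback [1, Theorem 4] is (9) with $\rho=0$. If only Encoder 1 has feedback, then $X_2$ is independent of $S$ and our converse forces $\rho=0$. So the assertion of [1] about feedback to Encoder 1 is correct for the Gaussian channel, as it is in Theorem 1(c).

## V. Conclusions

The capacity theorem of [1] extends to noiseless partial feedback, with the independence of $X_2$ and $S$ replaced by an information constraint. The same scheme is optimal under complete noisy feedback for Gaussian channels and for channels that reveal $X_2$. For general noisy feedback the formula can fail by an unbounded factor, and (8) bounds the failure sharply. An exact characterization in that generality remains open. By Example 2, it must account for codes in which the second input is not decoded.

## Appendix

### A. Proof of Proposition 1

1) Write $X_1$ as a function of $(K,X_2,S,\Theta)$, where $\Theta$ is finite and independent of $(K,X_2,S)$. Take $T=(K,\Theta)$ and $U,V$ constant. Then $I(T;Z|X_2,S)=I(X_1;Z|X_2,S)$ and $I(T,X_2;S)=I(K,X_2;S)$, while $I(T,X_2;Y)\ge I(K,X_2;Y)$.

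2) Here $I(T;Z|X_2,S)=0$. So (2) holds exactly when $X_2$ is independent of $S$, and then $D=0$. Rename $(T,V)$ as $V$.

3) For a law $p$ of $(S,X_1,X_2)$, let $\Delta(p)=H(Y)-H(S)$. Put $\bar V=(V,Z,X_2)$ and $\bar U=(U,\bar V)$, and let $p_{\bar V},p_{\bar U}$ be the posterior laws of $(S,X_1,X_2)$. The bounds in (5) are
$$D+\mathbb E\Delta(p_{\bar V})-\mathbb E\Delta(p_{\bar U})\quad\text{and}\quad\Delta(p)-\mathbb E\Delta(p_{\bar U}),$$
and $D$ depends only on $p$.

For each value of $\bar V$, reweight the posteriors $p_{\bar U}$ to minimize the mean of $\Delta$ while preserving their average. This linear program has $\nu$ equality constraints, so some solution has at most $\nu$ nonzero weights. Next reweight the values of $\bar V$ to maximize $\mathbb E\Delta(p_{\bar V})$ while preserving $p$ and $\mathbb E\Delta(p_{\bar U})$. At most $\nu+1$ values remain. The first step, applied to $(K,X_2)$, gives the bound on $|\mathcal K|$. ∎

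### B. Bounds Valid for Every Feedback

We use the Csiszár sum identity [17] in the following form. For any $\Xi$,
$$H(Y^n|\Xi)-H(S^n|\Xi)=\sum_{i=1}^n\big[H(Y_i|\Xi,S^{i-1},Y_{i+1}^n)-H(S_i|\Xi,S^{i-1},Y_{i+1}^n)\big]. \tag{10}$$
The $i$th term equals $H(S^{i-1},Y_i^n|\Xi)-H(S^i,Y_{i+1}^n|\Xi)$, so the sum telescopes. Exchanging $S$ and $Y$ shows that (10) also holds with $(Y^{i-1},S_{i+1}^n)$ in the conditioning. We call this the *forward form*.

Fix a sequence of codes with vanishing error, and let $\epsilon_n\to0$ be the Fano term. Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Variables without a time index are taken at time $\tau$, so $S$ is independent of $\tau$. Put
$$A=(\tau,M,S^{\tau-1},Y^{\tau-1}),\qquad K=(\tau,M,Y^{\tau-1},S_{\tau+1}^n).$$
Then $(A,K)\leftrightarrow(X_1,X_2,S)\leftrightarrow Y$ is a Markov chain, and $A$ determines $X_2$.

**Lemma 2.** With $R=R_c+R_1$,
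$$0\le\tfrac1nI(W_1;S^n,Z^n|W_c)\le I(X_1;Z|X_2,S)-I(X_2;S), \tag{11}$$
$$R\le I(K;Y)-I(K;S)+\epsilon_n, \tag{12}$$
$$R\le I(X_1,X_2,S;Y)-I(S;A,Y)+\epsilon_n, \tag{13}$$
$$R\le I(A;Y)+\epsilon_n. \tag{14}$$

**Proof:** Since $(W_c,S^{i-1},Z^{i-1})$ determines $X_{2i}$,
$$H(S^n,Z^n|W_c)\le\sum_iH(S_i,Z_i|X_{2i})\le nH(S,Z|X_2). \tag{15}$$
Also,
$$H(S^n,Z^n|M)\ge nH(S)+\sum_iH(Z_i|M,S^n,Y^{i-1})=nH(S)+nH(Z|X_1,X_2,S).$$
Subtracting gives (11).

The other three bounds start from $nR\le I(M;Y^n)+n\epsilon_n$. The forward form of (10) with $\Xi=M$ gives $H(Y^n|M)=n[H(S)+H(Y|K)-H(S|K)]$. Together with $H(Y^n)\le nH(Y)$, this proves (12).

For (13), write $I(M;Y^n)=I(M,S^n;Y^n)-I(S^n;Y^n|M)$. The first term is at most $nI(X_1,X_2,S;Y)$. The second equals $\sum_iI(S_i;M,S^{i-1},Y^n)$, which is at least $nI(S;A,Y)$.

Finally, $I(M;Y^n)\le\sum_iI(M,Y^{i-1};Y_i)\le nI(A;Y)$ proves (14). ∎

If $Y$ reveals $X_2$, then
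$$I(K,X_2;Y)-I(K,X_2;S)=I(K;Y)-I(K;S)+H(X_2|K,S)\ge I(K;Y)-I(K;S). \tag{16}$$

### C. Proof of Theorem 1

**1) Direct Part.** Consider a reference system in which Encoder 2 always transmits the sequence selected by Encoder 1. In it, the steps of Encoder 2 are given the correct earlier results, and the decoder is given the correct $d_b,j_b$. If no step fails in the reference system and both auxiliary codes succeed, the actual system decodes correctly.

In the reference system, each $f_h$ is determined by the messages, the states and the arrays used earlier. It is therefore independent of the array from which it selects. By Lemma 1, each selected sequence has its prescribed conditional law given all earlier selections. Hence the symbols $(S,F^4,X_1,Y)$ within a block are exactly i.i.d. with the chosen law.

An array influences the indices, the signals and the lists of earlier layers only through its selected point. After conditioning on all randomness other than that array, Lemma 1 therefore applies to every pmf by which Encoder 2 or the decoder ranks it.

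For steps 1 and 2 of Encoder 2, the law of large numbers shows that $\frac1n\log(f/g)$ at the true point converges in probability to
$$I(X_2;S)-r_L\quad\text{and}\quad r_0+r_L-I(T;Z|X_2,S),$$
respectively. Both limits are negative by (6). Both steps thus succeed with probability tending to one, and step 3 is then exact.

For the decoder, put
$$e_1=R_c+r_0+r_J-a_1,\qquad e_2=-a_2,\qquad e_3=-a_3-r_J,\qquad e_4=r'-a_4.$$
Set $\lambda_0=0$ and $\lambda_h=\max\{0,\lambda_{h-1}+e_h+\epsilon\}$. Outside an event of vanishing probability, if the true $\omega_{h-1}$ is in the preceding list, then
$$\tfrac1n\log(f_h/g_h)\le\lambda_{h-1}+e_h+\epsilon/2$$
at the true point. By Lemma 1 and induction, every list contains the true point with probability tending to one.

The last $\lambda_h$ is the maximum of zero and the tail sums of the sequence $(e_h+\epsilon)$. The full sum of the $e_h$ is $R_c+R_1-\sum_ha_h<0$. The shorter tail sums are negative by (6) and, when layer 4 is present, by $r'<a_4$. For small $\epsilon$ the last list therefore has one point.

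For fixed $B$, the total error probability tends to zero as $n\to\infty$. The auxiliary codes take $O(n)$ channel uses, with a constant independent of $B$, so their rate loss vanishes as $B\to\infty$. Fixing the arrays and the randomness of Encoder 1 at suitable values gives a deterministic code.

**2) Converse Part.** In each case we prove the required inequalities up to $\epsilon_n$, with the constraint on the law holding exactly. Proposition 1(3) and compactness then remove $\epsilon_n$.

*Case (a).* By induction on time, $X_1^n,X_2^n,Z^n$ are functions of $(M,S^n)$. Given $(M,S^n)$, the outputs are therefore independent. Put
$$U=W_1,\qquad V=(\tau,W_c,Z^n,S^{\tau-1},Y_{\tau+1}^n).$$
Then $(U,V)\leftrightarrow(X_1,X_2,S)\leftrightarrow Y$ is a Markov chain, and $V$ determines both $Z$ and $X_2$.

Apply (10) with $\Xi=(W_c,Z^n)$ and with $\Xi=(M,Z^n)$. Since $Z^n$ is a function of $Y^n$,
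$$\begin{aligned}H(Y^n|W_c)&=H(S^n,Z^n|W_c)+n[H(Y|V)-H(S|V)],\\ H(Y^n|M)&=H(S^n,Z^n|M)+n[H(Y|U,V)-H(S|U,V)].\end{aligned}\tag{17}$$
Here $H(S^n,Z^n|M)=nH(S)$. With $D=H(Z|X_2,S)-I(X_2;S)$, inequality (15) gives
$$nH(S)\le H(S^n,Z^n|W_c)\le nH(S)+nD.$$
In particular $D\ge0$. By Fano's inequality and (17),
$$R_1-\epsilon_n\le\tfrac1n[H(Y^n|W_c)-H(Y^n|M)]\le D+I(U;Y|V)-I(U;S|V),$$
$$R_c+R_1-\epsilon_n\le H(Y)-\tfrac1nH(Y^n|M)=I(U,V;Y)-I(U,V;S).$$
These are the inequalities (5).

*Case (b).* Since $Z=Y$, Fano's inequality and (11) give the first inequality of (4), with a nonnegative right side. Inequalities (12) and (16) give the second.

*Case (c).* Now $X_2^n$ is a function of $(W_c,S^n)$ and also of $Y^n$, and $X_2$ is independent of $S$. Take $U=W_1$ and $V=(\tau,W_c,X_2^n,Y^{\tau-1},S_{\tau+1}^n)$. The Markov chain holds because $(U,V)$ is a function of $(\tau,M,S^n,Y^{\tau-1})$. The forward form of (10) gives (17) with $X_2^n$ in place of $Z^n$. The first term on the right of each line is now $nH(S)$, so the calculation of case (a) yields (1). ∎

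### D. Proof of Theorem 2

The lower bound follows from Theorem 1. Adding (13) and (14) gives
$$2R\le I(A;Y)-I(A;S)+\log|\mathcal Y|+2\epsilon_n.$$
The variable $A$ determines $X_2$, and (11) supplies the constraint in the definition of $C_z^*$. Hence $I(A;Y)-I(A;S)\le C_z^*$, which proves (8). If $Y$ reveals $X_2$, then (11), (12) and (16) give $C\le C_z^*$.

For sharpness, take Example 2 with $k=\lceil\log q\rceil$. Add a noiseless $r$-ary link from Encoder 1 to the decoder. The link raises the left side of (7) by at most $\log r$, so
$$\log r\le C_z^*\le\log r+1+\log k,\qquad C\ge\log r+\log q,$$
while $\log|\mathcal Y|=\log r+2\log q+\log k$. Let $q\to\infty$ with $\log r/\log q\to2\gamma/(1-\gamma)$. These estimates and (8) give the stated limits. ∎

### E. Proof of Theorem 3

Let $\zeta_1,\zeta_2,X'$ be independent centered Gaussians with variances $1,1,P'$. Put
$$X_2=\sqrt{P_2}\,\zeta_1,\qquad S=\sqrt Q\big(\rho\zeta_1+\sqrt{1-\rho^2}\,\zeta_2\big),\qquad X_1=\sqrt{P_1}(\alpha\zeta_1+\beta\zeta_2)+X'. \tag{18}$$
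For this law the bounds in (9) are $\Gamma=I(X_1;Y|X_2,S)-I(X_2;S)$ and $\Gamma+I(X_2;Y)$.

**1) Converse Part.** The proofs of (11) and (13) remain valid with differential entropies. They give
$$R_1\le h(S,Y|X_2)-h(S)-h(G)+\epsilon_n,$$
$$R_c+R_1\le h(Y)+h(S|X_2,Y)-h(S)-h(G)+\epsilon_n,$$
and the first right side is nonnegative even without $\epsilon_n$. For given second moments, each of $h(S,Y|X_2)$, $h(Y)$ and $h(S|X_2,Y)$ is maximized by the centered Gaussian law.

That law has the form (18), except that the signs are arbitrary and the powers may be below the limits. The two bounds again equal $\Gamma$ and $\Gamma+I(X_2;Y)$. Replace $(\rho,\alpha,\beta)$ by $(|\rho|,|\alpha|,-|\beta|)$ and raise the power of $X_2$ to $P_2$. Then, keeping $\beta$ and the variance of $X'$ fixed, raise $\alpha$ until $X_1$ has power $P_1$. These steps preserve $\Gamma$ and do not decrease $I(X_2;Y)$. The parameters with $\Gamma\ge0$ form a compact set, so (9) follows.

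**2) Direct Part.** Shrinking $(\rho,\alpha,\beta)$ slightly, we may assume $\Gamma>0$, and hence $P'>0$. Given $X_2$, the channel has input $X'$, known interference $\mu\zeta_2$ and noise $G$. Costa's choice [18], $T=X'+\frac{P'}{P'+N}\mu\zeta_2$, gives
$$I(T;Y|X_2)-I(T;S|X_2)=I(T;Y|X_2,S)=\tfrac12\log(1+P'/N).$$
With $U,V$ constant, (3) therefore equals (9).

The scheme of Section III needs only $X_2,T,V,U$ to be finite. Replace $X_2$ and $T$ by finite quantizations $\hat X_2,\hat T$ that round toward zero and converge pointwise. Keep $X_1$ and $S$, and let $\hat Y$ be the resulting output. By data processing,
$$I(\hat X_2;S)\le I(X_2;S),\qquad I(\hat T,\hat X_2;S)\le I(T,X_2;S).$$
Lower semicontinuity of mutual information gives $\liminf I(\hat T,\hat X_2;\hat Y)\ge I(T,X_2;Y)$. With $Y'=X_1+G$, we have
$$I(\hat T;\hat Y|\hat X_2,S)=I(\hat T,\hat X_2,S;Y')-I(\hat X_2,S;Y').$$
Lower semicontinuity for the first term and data processing for the second show that the lower limit is at least $I(T;Y|X_2,S)$. So quantization loses arbitrarily little.

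For the auxiliary codes, set $X_2=0$ and treat $S$ as noise. Run the scheme with slightly reduced powers, and let an encoder send zeros once its budget would be exceeded. The symbols in each block of the reference system are i.i.d., so this event has vanishing probability.

**3) Strict Improvement.** Fix $R_1<\frac12\log(1+P_1/N)$, and let $(\alpha,\beta)$ be optimal for $\rho=0$. Now take a small $\rho>0$. If $(\alpha,\beta)=(0,0)$, the constraint $R_1\le\Gamma$ is slack and remains satisfied. Otherwise multiply $(\alpha,\beta)$ by $1-\kappa\rho^2$, with $\kappa$ large enough that $\Gamma$ does not decrease. In both cases $\Gamma$, $P'$ and $\mu$ change by $O(\rho^2)$, while the numerator in (9) increases by
$$2\rho\sqrt Q\big(\sqrt{P_2}+\alpha\sqrt{P_1}\big)+O(\rho^2).$$
The sum-rate bound therefore increases strictly. ∎
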